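\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\rank}{rank}

\title{\bf Locating Multiple Point Scatterers from One Diffraction Pattern: the Crystallographic Phase Retrieval Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $K$ point scatterers on a periodic grid of $N$ sites from the intensity of a single far-field pattern. Bendory and Edidin conjectured that, for $K<N/2$, a generic scatterer is determined up to trivial symmetries whenever its support has more than $K$ differences up to sign. We prove the conjecture for every prime $N$, for real and for complex strengths, and we disprove it for every composite $N\ge15$. For prime $N$ the result is sharp. It covers all supports with $K\le (N-1)/2$ other than arithmetic progressions, and the support need not be known. We also show that a generic sparse scatterer made of copies of an unknown sparse cluster is determined, together with the cluster, by one far-field pattern. The proofs use a translation-invariant indicator whose leading term, in an arithmetic low-frequency expansion, is the same for all supports of a given size.
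\end{abstract}

\section{Introduction}

The subject of this paper is the recovery of several point scatterers in a periodic structure from the intensity of one far-field pattern. This is the phase problem of X-ray crystallography. The same question arises in multi-reference alignment; see \cite{BE2,ELB,GR}. It has long been known that different structures can have the same diffraction pattern \cite{Pat,RS}, so one asks whether a \emph{generic} sparse structure is determined. We first fix the model.

Let $\Z_N=\Z/N\Z$ and $\zeta=e^{2\pi i/N}$, and let $\F$ be $\R$ or $\C$. A scatterer is a function $x:\Z_N\to\F$, where $x(s)$ is the strength at the site $s$ of the unit cell. In the Born approximation its far field is
\begin{equation}
\hat x(k)=\sum_{s\in\Z_N}x(s)\zeta^{ks},\qquad k\in\Z_N .
\end{equation}
Put $\tau_tx(s)=x(s-t)$ and $x^*(s)=\overline{x(-s)}$. Then
\begin{equation}\label{eq:shift}
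\widehat{\tau_tx}(k)=\zeta^{kt}\hat x(k),\qquad \widehat{x^*}=\overline{\hat x},\qquad \widehat{x*x^*}=|\hat x|^2,
\end{equation}
where $*$ is cyclic convolution. We call $y$ \emph{equivalent} to $x$ if $y=c\tau_tx$ or $y=c\tau_tx^*$, with $t\in\Z_N$, $c\in\F$ and $|c|=1$. Equivalent scatterers have the same data $|\hat x|$.

We write $\F^S$ for the scatterers supported in $S\subset\Z_N$, and $\|y\|_0$ for the size of the support of $y$. A statement holds for \emph{generic} $x\in\F^S$ if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of $x$. We call $S$ \emph{identifiable} over $\F$ if, for generic $x\in\F^S$,
\begin{equation}
y:\Z_N\to\F,\quad \|y\|_0\le|S|,\quad |\hat y|=|\hat x|
\quad\Longrightarrow\quad y\text{ is equivalent to }x .
\end{equation}
Finally, $D(S)$ is the number of classes $\{\ell,-\ell\}$ with $\ell\in S-S$, the class of $0$ included. It counts the entries of the autocorrelation $x*x^*$, up to symmetry, that do not vanish identically.

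\begin{conj}[Bendory and Edidin \cite{BE}]
If $|S|=K<N/2$ and $D(S)>K$, then $S$ is identifiable.
\end{conj}

In \cite{BE} the conjecture is split into a statement about the support and a statement about the strengths, and both are checked by computer algebra for small parameters. Uniqueness has been studied for supports without repeated differences \cite{RCLV}, a condition that forces $K=O(\sqrt N)$. Ghosh and Rigollet \cite{GR} obtained local uniqueness for random symmetric signals whose sparsity is $N$ divided by a power of $\log N$. Sparsity close to $N/2$ was reached by Edidin and Suresh \cite{ES}, but with respect to a generic basis, which does not describe point scatterers. Generic uniqueness is also known for the non-periodic autocorrelation \cite{JOH}. There the data determine a polynomial that can be factored, and this tool is absent in the periodic problem. To the best of our knowledge, the conjecture has not been proved for any infinite family of $N$.

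We show that the conjecture is true for all prime $N$ and false for all composite $N\ge15$. For prime $N$ we determine exactly which supports with at least three sites are identifiable. The same method gives a theorem on sparse blind deconvolution in the standard basis.

Our argument resembles the single-shot method of Li, Liu, Shang and Sun \cite{LLSS}, which locates small scatterers of unknown shape and content. That method rests on two facts. A translation only multiplies the far field by a phase. Moreover, the leading term of the low-frequency expansion lies in a fixed finite-dimensional space, whatever the scatterer may be. An indicator built from these facts finds positions without knowing shapes. Both facts have analogues here.

In our model the first fact is \eqref{eq:shift}. There is no small frequency in the usual sense, but for a prime $N=p$ the number $\zeta-1$ is $p$-adically small. To leading order in $\zeta-1$, any $K$ sites radiate like a multipole: the far field is a polynomial in $k$ of degree less than $K$. We form cross ratios of far fields, from which the translation phase cancels. Their leading terms do not depend on the support, and this lets us compare $x$ with a competitor whose support is unknown. The exact value of one cross ratio then determines the support up to translation. The expansion in $\zeta-1$ is itself classical, being a standard route to Chebotar\"ev's theorem on Fourier minors \cite{EI,Tao}.

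The results are stated in Section 2. Section 3 proves the uniqueness statements, Section 4 gives the counterexamples, and Section 5 lists what remains open.

\section{The uniqueness results}

\subsection{Locating scatterers from phaseless data}

\begin{thm}\label{thm:prime}
Let $N=p$ be an odd prime, and let $S\subset\Z_p$ have $K\ge1$ elements.
\begin{enumerate}
\item[(i)] If $D(S)>K$, then $S$ is identifiable over $\R$ and over $\C$.
\item[(ii)] If $D(S)\le K$ and $K\ge3$, then $S$ is identifiable over neither field.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:vosper}
Here $D(S)=(|S-S|+1)/2$, so $D(S)>K$ implies $3\le K\le(p-1)/2$. Vosper's theorem \cite{Vos} says that sets $S,T\subset\Z_p$, each with at least two elements and with $|S+T|\le\min(|S|+|T|-1,\,p-2)$, are arithmetic progressions with the same step. Hence $D(S)>K$ holds if and only if $K\le(p-1)/2$ and $S$ is not an arithmetic progression. (For $p=2$ the conjecture is vacuous.)
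\end{rem}

\begin{thm}\label{thm:composite}
For every composite $N\ge15$ there is a set $S\subset\Z_N$ with $|S|<N/2$ and $D(S)>|S|$ with the following property. For $\F=\R$ and for $\F=\C$, a generic $x\in\F^S$ has the same data as some inequivalent $y\in\F^S$.
\end{thm}

Thus, for $N\ge15$, the conjecture holds if and only if $N$ is prime.

\subsection{Locating copies of an unknown scatterer}

Suppose that copies of a cluster $z$ are placed at the sites of $S$ with weights $x(s)$. The resulting scatterer is $x*z$, and its far field is $\hat x\hat z$. The second method of \cite{LLSS} treats a continuous problem of this kind with known reference shapes. In the next theorem the reference is unknown as well.

\begin{thm}\label{thm:blind}
Let $p$ be prime and let $S,T\subset\Z_p$ be nonempty, with $|S|=K$, $|T|=L$ and
\[
K+L<p,\qquad |S+T|\ge K+L .
\]
There is a nonzero polynomial $P$ on $\C^S\times\C^T$ with the following property. Suppose that $P(x,z)\neq0$, and that $y,w:\Z_p\to\C$ satisfy
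\[
y*w=x*z,\qquad \|y\|_0+\|w\|_0\le K+L .
\]
Then $(y,w)$ or $(w,y)$ equals $(c\tau_tx,\,c^{-1}\tau_{-t}z)$ for some $c\ne0$ and $t\in\Z_p$.
\end{thm}

\begin{rem}
Identifiability at linear sparsity was known for generic bases \cite{KK,LLB}. Theorem \ref{thm:blind} concerns the standard basis. By Vosper's theorem, if $K,L\ge2$ and $K+L<p$, its hypothesis fails only when $S$ and $T$ are progressions with the same step.
\end{rem}

\section{Proofs of Theorems \ref{thm:prime}(i) and \ref{thm:blind}}

In this section $N=p$ is an odd prime and $\lambda=\zeta-1$, so that $\Z[\zeta]/(\lambda)$ is the field $\Z_p$. We need two lemmas on far fields and two from projective geometry.

For $S=\{s_1<\dots<s_K\}\subset\{0,\dots,p-1\}$ and $k_1,\dots,k_K\in\Z_p$, put
\[
\Delta_S(k_1,\dots,k_K)=\det\big(\zeta^{k_is_j}\big)_{i,j}.
\]
The following classical expansion separates the support from the frequencies.

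\begin{lem}\label{lem:low}
We have $\Delta_S=\lambda^{K(K-1)/2}\Delta_S^0$ with $\Delta_S^0\in\Z[\zeta]$, and
\[
\Delta_S^0(k_1,\dots,k_K)\equiv c_S\prod_{i<j}(k_j-k_i)\pmod\lambda ,
\]
where $c_S$ is an integer prime to $p$. In particular $\Delta_S\neq0$ if the $k_i$ are distinct.
\end{lem}

\begin{proof}
We have $\det(u_i^{s_j})=\sigma(u)\prod_{i<j}(u_j-u_i)$, where $\sigma$ is a Schur polynomial and has integer coefficients. By Weyl's dimension formula,
\[
c_S:=\sigma(1,\dots,1)=\prod_{i<j}\frac{s_j-s_i}{j-i},
\]
which is prime to $p$. Substitute $u_i=\zeta^{k_i}$, and use $u_i\equiv1$ and $(\zeta^b-\zeta^a)/\lambda\equiv b-a$ modulo $\lambda$.
\end{proof}

Thus any $K$ of the linear forms $x\mapsto\hat x(k)$ are independent on $\C^S$, and the far field of a nonzero $x\in\C^S$ has at most $K-1$ zeros. For $|A|=K-1$ there is a unique point $x_A\in\PP(\C^S)$ whose far field vanishes on $A$, and that far field has no other zero. For supports named $S'$, $T$, $T'$ we denote the corresponding points by $y_A$, $z_A$, $w_A$.

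For $|B|=K-2$, the equations $\hat x|_B=0$ define a line in $\PP(\C^S)$. It contains the distinct points $x_{B\cup\{j\}}$, $j\notin B$. The cross ratio of four of them is
\begin{equation}\label{eq:cross}
R_S(B;j_1,j_2,j_3,j_4)=
\frac{\Delta_S(B,j_1,j_3)\,\Delta_S(B,j_2,j_4)}{\Delta_S(B,j_1,j_4)\,\Delta_S(B,j_2,j_3)},
\end{equation}
where $B$ is listed in a fixed order. Indeed, up to a factor independent of $j$ and $j'$, the number $\Delta_S(B,j,j')$ is the determinant of the two forms $\hat x(j),\hat x(j')$ on the plane $\hat x|_B=0$. By \eqref{eq:shift}, $R_S$ does not change when $S$ is translated. For $2\le K\le p-2$ we define the indicator
\begin{equation}
I(S)=R_S\big(\{1,\dots,K-2\};\,0,\,K-1,\,K,\,K+1\big).
\end{equation}

\begin{lem}\label{lem:indicator}
Let $|S|=|S'|=K$ with $2\le K\le p-2$.
\begin{enumerate}
\item[(i)] The residue of $R_S(B;j_1,j_2,j_3,j_4)$ modulo $\lambda$ is independent of $S$ and $B$, and equals
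\[
[j_1,j_2,j_3,j_4]:=\frac{(j_3-j_1)(j_4-j_2)}{(j_4-j_1)(j_3-j_2)}\in\Z_p .
\]
\item[(ii)] If $I(S')=I(S)$, then $S'=S+t$ for some $t\in\Z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows on inserting Lemma \ref{lem:low} into \eqref{eq:cross}. The powers of $\lambda$, the constants $c_S$ and all differences involving $B$ cancel.

For (ii), let $e_m$, $h_m$ and $P_m$ be the elementary, complete and power-sum symmetric functions of the numbers $\zeta^s$, $s\in S$. The exponent sets in the numerator of $I(S)$ are $\{0,\dots,K-2,K\}$ and $\{1,\dots,K-1,K+1\}$. Those in the denominator are $\{0,\dots,K-2,K+1\}$ and $\{1,\dots,K\}$. Listed increasingly, they give the Vandermonde determinant multiplied by $e_1$, $e_Ke_1$, $h_2$ and $e_K$, respectively. The two reordering signs cancel, so
\[
I(S)=\frac{e_1^2}{h_2}=\frac{2P_1^2}{P_1^2+P_2}.
\]
Both $P_1$ and $P_2$ are congruent to $K$ modulo $\lambda$, hence nonzero.

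Let $P_m'$ be the power sums for $S'$, and put $u=P_1'/P_1$. The hypothesis gives $P_2'/P_2=u^2$. This says that $\gamma(u)=u^2$, where $\gamma$ is the automorphism $\zeta\mapsto\zeta^2$ of $\mathbb Q(\zeta)$. Since $\gamma^{p-1}$ is the identity, $u^{2^{p-1}-1}=1$. So $u$ is a root of unity of odd order in $\mathbb Q(\zeta)$, that is, $u=\zeta^t$. Therefore
\[
\sum_{s\in S'}\zeta^s=\sum_{s\in S+t}\zeta^s .
\]
Every rational relation among $1,\zeta,\dots,\zeta^{p-1}$ has equal coefficients. Hence $1_{S'}-1_{S+t}$ is constant, and it is zero because $|S'|=|S|$.
\end{proof}

The quantity $P_2/P_1^2$ is a third-order invariant of the kind used in reconstructing subsets of cyclic groups; compare \cite{RaS}.

We turn to the geometry. A \emph{data map} is a morphism $\Phi=[q_k]_{k\in\Z_p}:Y\to\PP^{p-1}$, given by forms $q_k$ without a common zero, of one of two types:
\begin{itemize}
\item $Y=\PP^n$, and the $q_k$ are quadratic forms;
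\item $Y=\PP^a\times\PP^b$ with $a+b=n$, and the $q_k$ are bilinear forms.
\end{itemize}
A data map has finite fibres, since a form of either type has a zero on every curve in $Y$. Let $\rank\Phi$ be the dimension of the span of the $q_k$. It depends only on the image $\Phi(Y)$.

A common zero of $n$ of the forms is called \emph{transversal} if their differentials are independent there. At such a point $\Phi$ is an immersion.

Given data maps $\Phi:Y\to\PP^{p-1}$ and $\Phi':Y'\to\PP^{p-1}$ with $\dim Y=\dim Y'=n$, put
\[
F=\{(\xi,\eta)\in Y\times Y':\ \Phi(\xi)=\Phi'(\eta)\}.
\]
Both projections of $F$ have finite fibres, so its irreducible components have dimension at most $n$. We call those of dimension $n$ \emph{full}. A full component projects onto $Y$ and onto $Y'$; if one exists, then $\rank\Phi=\rank\Phi'$. The other components project into a proper closed subset of $Y$.

\begin{lem}\label{lem:lift}
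Let $Z$ be a full component and let $(\xi,\eta)\in Z$. Suppose that $\eta$ is a transversal zero of the coordinates of $\Phi'$ with indices $k_1,\dots,k_n$.
\begin{enumerate}
\item[(i)] No other full component contains $(\xi,\eta)$.
\item[(ii)] Fix $i$. Let $\Lambda\subset Y$ and $\Lambda'\subset Y'$ be irreducible curves through $\xi$ and $\eta$ on which the coordinates with indices $k_m$, $m\ne i$, vanish. Then $Z$ contains an irreducible curve $\Gamma$ through $(\xi,\eta)$ that projects onto $\Lambda$ and onto $\Lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
The immersion $\Phi'$ has a local holomorphic left inverse $\Psi$. Near $(\xi,\eta)$, the set $F$ therefore lies in the graph of $\Psi\circ\Phi$, which is a connected complex manifold of dimension $n$. Any full component through the point coincides locally with this graph. This proves (i).

It also shows that $Z\cap(\Lambda\times Y')$ has an irreducible component $\Gamma$ through $(\xi,\eta)$ that projects onto $\Lambda$. The image of $\Gamma$ in $Y'$ is an irreducible curve through $\eta$ on which the coordinates $k_m$, $m\ne i$, vanish. By transversality their common zero set is a smooth curve near $\eta$. Hence the image is $\Lambda'$.
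\end{proof}

\begin{lem}\label{lem:rank}
Let $\Phi$ be a data map on an $n$-dimensional $Y$. Suppose that all common zeros of $q_{k_1},\dots,q_{k_n}$ are transversal and have the same image under $\Phi$. Then $\rank\Phi\le n+1$.
\end{lem}

\begin{proof}
The homogeneous coordinate ring of $Y$ is a polynomial ring or a Segre ring. It is Cohen--Macaulay of dimension $n+1$; for the Segre ring see \cite{HE}. Its quotient by $(q_{k_1},\dots,q_{k_n})$ has dimension one, so it is Cohen--Macaulay and has no embedded primes. By transversality the quotient is reduced. Hence a form of the same type as the $q_k$ that vanishes at all the common zeros is a linear combination of $q_{k_1},\dots,q_{k_n}$.

Since these zeros have a single image, vanishing at all of them is one linear condition on the span of the $q_k$. The bound follows.
\end{proof}

We begin with the bilinear theorem, whose proof shows the method in its simpler form.

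\begin{proof}[Proof of Theorem \ref{thm:blind}]
The hypotheses force $K,L\ge2$. Put $n=K+L-2$, and consider
\[
Y=\PP(\C^S)\times\PP(\C^T),\qquad q_k(x,z)=\hat x(k)\hat z(k).
\]
At most $n<p$ of the $q_k$ vanish at any point, so they define a data map $\Phi$. Its rank is $|S+T|$, because the $q_k$ span the same space as the independent forms $(x*z)(s)$, $s\in S+T$.

A competitor $(y,w)$ is supported in some pair $S',T'$ with $|S'|+|T'|=K+L$. Define $Y'$ and $\Phi'$ from $S',T'$ in the same way. There are finitely many such pairs, and the components that are not full project into a proper closed subset of $Y$. It therefore suffices to show that each full component $Z$ is the graph of $(\tau_t,\tau_{-t})$, possibly followed by the exchange of the factors. The scalar factors are then reciprocal because $y*w=x*z$.

Fix a full component $Z$. Then
\begin{equation}\label{eq:bigrank}
\rank\Phi'=|S'+T'|=|S+T|\ge n+2 .
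\end{equation}
In particular $|S'|,|T'|\ge2$.

\smallskip
\noindent{\bf Step 1. Patterns of zeros.}
Let $\bk=(k_1,\dots,k_n)$ have distinct entries in $\Z_p$. For $M\subset\{1,\dots,n\}$ write $\bk_M=\{k_m:m\in M\}$. Put $M_1=\{1,\dots,K-1\}$ and $M_2=\{K,\dots,n\}$, and define
\[
\xi(\bk)=(x_{\bk_{M_1}},z_{\bk_{M_2}}),\qquad
\eta(\bk,M)=(y_{\bk_M},w_{\bk_{M^c}})\quad\text{for }|M|=|S'|-1 .
\]
By Lemma \ref{lem:low}, the points $\eta(\bk,M)$ are exactly the common zeros of $q_{k_1},\dots,q_{k_n}$ in $Y'$. They are transversal, since exactly one factor of each $q_{k_i}$ vanishes and the vanishing factors are independent. As $Z$ projects onto $Y$, the set
\[
\E(\bk)=\{M:\ (\xi(\bk),\eta(\bk,M))\in Z\}
\]
is nonempty.

\smallskip
\noindent{\bf Step 2. Moving one zero.}
Let $M\in\E(\bk)$ and fix $i$. For $j\notin\{k_m:m\neq i\}$, let $\bk(j)$ be obtained by replacing $k_i$ by $j$. As $j$ varies, the points $\xi(\bk(j))$ lie on a line $\Lambda$ in one factor of $Y$, the other factor being fixed. Likewise the points $\eta(\bk(j),M)$ lie on a line $\Lambda'$. Let $\Gamma$ be the curve given by Lemma \ref{lem:lift}(ii).

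The restrictions $\Phi|_\Lambda$ and $\Phi'|_{\Lambda'}$ are linear embeddings with the same image. So $\Gamma$ is the graph of a projective isomorphism $\Lambda\to\Lambda'$. On each line $q_j$ has exactly one zero, and the isomorphism must match these zeros:
\begin{equation}\label{eq:match}
\xi(\bk(j))\longmapsto\eta(\bk(j),M).
\end{equation}
Thus $M\in\E(\bk(j))$.

Since $n<p$, any two tuples are connected by single replacements. Hence $\E=\E(\bk)$ does not depend on $\bk$. Permuting the entries of $\bk$ within $M_1$ or within $M_2$ does not change $\xi(\bk)$. So $\E$ is invariant under these permutations.

\smallskip
\noindent{\bf Step 3. The zeros do not mix.}
Suppose that $M\in\E$, and that some $a\in M$ and $b\notin M$ lie in the same block $M_1$ or $M_2$. Then $\widetilde M=(M\setminus\{a\})\cup\{b\}$ also belongs to $\E$. Hence, for every $\bk$,
\[
\Phi'(\eta(\bk,M))=\Phi(\xi(\bk))=\Phi'(\eta(\bk,\widetilde M)).
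\]
Because $\bk$ is arbitrary, for any disjoint $A$ and $A'$ the value $\Phi'(y_A,w_{A'})$ is unchanged when an element of $A$ is exchanged with an element of $A'$. All common zeros of $q_{k_1},\dots,q_{k_n}$ in $Y'$ then have the same image. Lemma \ref{lem:rank} contradicts \eqref{eq:bigrank}.

So each $M\in\E$ is a union of blocks. Both $M$ and $M^c$ are nonempty, so $M=M_1$ or $M=M_2$. After exchanging the factors of $Y'$ if necessary, $M_1\in\E$. Thus $|S'|=K$ and $|T'|=L$.

\smallskip
\noindent{\bf Step 4. Locating the supports.}
Take $k_m=m$ for $m\le K-1$. Choose $k_K,\dots,k_n$ outside $\{0,\dots,K+1\}$, which is possible because $K+L<p$. Apply \eqref{eq:match} with $i=K-1$ and $j=0,K-1,K,K+1$. Projective isomorphisms preserve cross ratios, so $I(S')=I(S)$. Lemma \ref{lem:indicator}(ii) gives $S'=S+t$. In the same way $T'=T+t'$.

By \eqref{eq:shift} we have $y_A=\tau_tx_A$ and $w_A=\tau_{t'}z_A$. The equality $\Phi(\xi(\bk))=\Phi'(\eta(\bk,M_1))$ now says that $\zeta^{k(t+t')}$ is constant on the $p-n\ge2$ indices $k$ outside $\bk$. Hence $t'=-t$. The graph of $(\tau_t,\tau_{-t})$ is thus a full component through $(\xi(\bk),\eta(\bk,M_1))$. By Lemma \ref{lem:lift}(i) it equals $Z$.
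\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}(i) over $\C$]
We have $p\ge|S-S|\ge2K+1$, so Theorem \ref{thm:blind} applies with $T=-S$. The function $P(x,x^*)$ is a nonzero polynomial in the real and imaginary parts of $x$. Suppose that it does not vanish at $x$, that $\|y\|_0\le K$, and that $|\hat y|=|\hat x|$. Then $y*y^*=x*x^*$. So $y$ is a multiple of a translate of $x$ or of $x^*$, and the multiple has modulus one.
\end{proof}

Real scatterers are not generic among complex ones, and they need a separate argument. Here the support-independent leading term in Lemma \ref{lem:indicator}(i) plays a further role.

\begin{proof}[Proof of Theorem \ref{thm:prime}(i) over $\R$]
Recall that $3\le K\le(p-1)/2$. Put $n=K-1$, and consider
\[
Y=\PP(\C^S),\qquad q_k(x)=\hat x(k)\hat x(-k).
\]
For real $x$ we have $q_k(x)=|\hat x(k)|^2$. At a common zero of all the $q_k$, the far field would have at least $(p+1)/2>K-1$ zeros. So the $q_k$ define a data map $\Phi$. They span the same space as the forms $\sum_sx(s)x(s+\ell)$, and different classes $\{\ell,-\ell\}$ involve different monomials. Hence $\rank\Phi=D(S)$.

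For a set $S'$ with $|S'|=K$, define $Y'$ and $\Phi'$ in the same way. A proper closed subset of $Y$ does not contain all real points. As before, it suffices to show that each full component $Z$ is the graph of a translation, possibly composed with the reflection $s\mapsto-s$. The scalar factor is then $\pm1$. Fix $Z$, so that
\begin{equation}\label{eq:bigrank2}
\rank\Phi'=D(S)>K .
\end{equation}

\smallskip
\noindent{\bf Step 1. Patterns of zeros.}
Call a tuple \emph{admissible} if its entries are nonzero and no two of them are equal or opposite. We identify a tuple with its set of entries when it is used as a subscript. For admissible $\bk=(k_1,\dots,k_n)$ and $\epsilon\in\{\pm1\}^n$, write $\epsilon\bk=(\epsilon_1k_1,\dots,\epsilon_nk_n)$.

The common zeros of $q_{k_1},\dots,q_{k_n}$ in $Y'$ are the $2^n$ points $y_{\epsilon\bk}$. They are transversal by Lemma \ref{lem:low}. The set
\[
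\E(\bk)=\{\epsilon:\ (x_{\bk},y_{\epsilon\bk})\in Z\}
\]
is nonempty.

\smallskip
\noindent{\bf Step 2. Moving one zero.}
Let $\epsilon\in\E(\bk)$ and fix $i$. Put
\[
B=\{k_m:m\ne i\},\qquad B'=\{\epsilon_mk_m:m\neq i\},\qquad J=\Z_p\setminus(B\cup-B).
\]
Note that $0\in J$. Let $\Lambda\subset Y$ and $\Lambda'\subset Y'$ be the lines $\hat x|_B=0$ and $\hat y|_{B'}=0$. Let $\Gamma\subset Z$ be the curve through $(x_{\bk},y_{\epsilon\bk})$ given by Lemma \ref{lem:lift}(ii). We claim that one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma$ is the graph of a projective isomorphism that sends $x_{B\cup\{j\}}$ to $y_{B'\cup\{\epsilon_ij\}}$ for all $j\in J$.
\item[(b)] $\Gamma$ contains $(x_{B\cup\{j\}},y_{B'\cup\{\pm j\}})$ for both signs and all $j\in J$.
\end{enumerate}

The restrictions $\Phi|_\Lambda$ and $\Phi'|_{\Lambda'}$ have the same image $C$. Each is given by binary quadratic forms without a common zero. So either $C$ is a smooth conic and both are isomorphisms onto $C$, or $C$ is a line and both are double covers.

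In the first case $\Gamma$ is the graph of a projective isomorphism. In the second case $F\cap(\Lambda\times\Lambda')$ is defined by one equation of bidegree $(2,2)$. The two projections of $\Gamma$ have the same degree $d$, since each has half the degree of $\Gamma\to C$. If $d=1$, then $\Gamma$ is again such a graph. If $d=2$, then $\Gamma$ is all of $F\cap(\Lambda\times\Lambda')$. For $j\in J$, the $j$-th coordinate vanishes at exactly one point of the line $C$. This point is the image of $x_{B\cup\{j\}}$ and of $y_{B'\cup\{\pm j\}}$, so (b) holds.

It remains to treat a graph. It sends $x_{B\cup\{j\}}$ to a zero of $q_j$ on $\Lambda'$, that is, to $y_{B'\cup\{\theta(j)\}}$ with $\theta(j)=\pm j$. We have $\theta(0)=0$ and $\theta(k_i)=\epsilon_ik_i$. By injectivity, $\theta(-k_i)=-\epsilon_ik_i$. For any other $j\in J$, invariance of the cross ratio gives
\[
R_S(B;0,k_i,-k_i,j)=R_{S'}(B';0,\epsilon_ik_i,-\epsilon_ik_i,\theta(j)).
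\]
Reduce modulo $\lambda$. By Lemma \ref{lem:indicator}(i) both supports drop out, and
\[
[0,k_i,-k_i,j]=[0,\epsilon_ik_i,-\epsilon_ik_i,\theta(j)]=[0,k_i,-k_i,\epsilon_i\theta(j)]
\quad\text{in }\Z_p .
\]
The cross ratio is injective in its last argument, so $\theta(j)=\epsilon_ij$. This proves the claim.

In both cases,
\begin{equation}\label{eq:move}
(x_{B\cup\{j\}},\,y_{B'\cup\{\epsilon_ij\}})\in Z\qquad\text{for all }j\in J .
\end{equation}
There are $(p-1)/2\ge n+1$ nonzero classes $\{k,-k\}$. Any two admissible tuples are therefore connected by single replacements through admissible tuples. By \eqref{eq:move}, $\E=\E(\bk)$ does not depend on $\bk$. Since $x_{\bk}$ does not depend on the order of the entries, $\E$ is invariant under all permutations of the coordinates.

\smallskip
\noindent{\bf Step 3. All signs agree.}
Suppose that $\E$ contains a nonconstant pattern. By permutation invariance it contains $(\epsilon',1,-1)$ and $(\epsilon',-1,1)$ for some $\epsilon'\in\{\pm1\}^{n-2}$. Apply \eqref{eq:move} to both patterns, with $i=n$ and $j=0$. For every admissible $(\bk',k)$ of length $n-1$ we obtain
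\[
\Phi'\big(y_{(\epsilon'\bk',\,k,\,0)}\big)=\Phi\big(x_{(\bk',\,k,\,0)}\big)=\Phi'\big(y_{(\epsilon'\bk',\,-k,\,0)}\big).
\]
So for every admissible $B$ with $n-1$ elements, changing the sign of one element does not change $\Phi'(y_{B\cup\{0\}})$.

Let $H\cong\PP^{n-1}$ be the hyperplane $\hat y(0)=0$ in $Y'$, and fix such a $B$. The common zeros in $H$ of the forms $q_k$, $k\in B$, are obtained from $y_{B\cup\{0\}}$ by changing signs in $B$. They are transversal in $H$, and we have just seen that they have the same image. Lemma \ref{lem:rank} gives $\rank(\Phi'|_H)\le n$.

A linear combination of the $q_k$ that vanishes on $H$ has the form
\[
\Big(\sum_{s\in S'}y(s)\Big)\Big(\sum_{s\in S'}m_s\,y(s)\Big).
\]
In every $q_k$, the coefficient of $y(s)^2$ is $1$ for all $s\in S'$. Hence $m_s$ does not depend on $s$, and the combination is a multiple of $q_0$. Thus $\rank\Phi'\le n+1=K$, which contradicts \eqref{eq:bigrank2}.

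So $\E$ contains only constant patterns. The reflection $y\mapsto y(-\,\cdot\,)$ preserves every $q_k$, replaces $S'$ by $-S'$, and changes the sign of each pattern. We may therefore assume that $(1,\dots,1)\in\E$.

\smallskip
\noindent{\bf Step 4. Locating the support.}
Apply Step 2 with $\bk=(1,\dots,K-1)$, $\epsilon=(1,\dots,1)$ and $i=n$. Alternative (b) would put $(1,\dots,1,-1)$ in $\E$, and this pattern is nonconstant because $n\ge2$. So (a) holds.

Here $B=B'=\{1,\dots,K-2\}$, and $J$ contains $0,K-1,K,K+1$ because $2K<p$. Hence $I(S')=I(S)$, and Lemma \ref{lem:indicator}(ii) gives $S'=S+t$. By \eqref{eq:shift}, the graph of $\tau_t$ is a full component through $(x_{\bk},y_{\bk})$. By Lemma \ref{lem:lift}(i) it equals $Z$.
\end{proof}

\section{Counterexamples and discussions}

We now prove Theorems \ref{thm:composite} and \ref{thm:prime}(ii). Throughout, $\F$ is either field and $\delta_s$ is the unit mass at $s$. We shall use the bound $D(S)\ge(|S-S|+1)/2$.

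\subsection{Composite periods}

Reflecting one factor of a convolution is a classical way to produce equal intensities \cite{RS}. In Example 1, a subgroup makes such a factorization available for generic strengths.

\medskip
\noindent{\bf Example 1.}
Let $N=hm$ with $h\ge4$, $m\ge3$ and $N\ne12$. Let $H=m\Z_N$ be the subgroup of order $h$, and put
\[
S=H\cup\{1,1+m\}.
\]
Then $|S|=h+2<N/2$. The set $S-S$ consists of the three distinct cosets $H$ and $\pm1+H$, so $D(S)\ge(3h+1)/2>|S|$.

Let $x$ have support exactly $S$. Put $\alpha=x(1)$ and $\beta=x(1+m)$, and suppose that $|\alpha|\neq|\beta|$. Then $v=\alpha\delta_0+\beta\delta_m$ has a nowhere vanishing far field, so it is invertible under convolution in $\F^H$. Thus $x=v*(f+\delta_1)$ for some $f\in\F^H$. Define
\[
y=(\bar\beta\delta_0+\bar\alpha\delta_m)*(f+\delta_1).
\]
The first factor is $\tau_mv^*$, so $|\hat y|=|\hat x|$. Also $y\in\F^S$.

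An equivalence between $x$ and $y$ would give a map $s\mapsto\pm s+t$ that preserves $S$. Such a map permutes the cosets of $H$, so it must preserve both $H$ and $\{1,1+m\}$. A reflection that preserves $H$ sends $1+H$ to $-1+H$, and is excluded. A translation that preserves $\{1,1+m\}$ is the identity, since $h>2$. So $y=cx$ with $|c|=1$, which contradicts $|\alpha|\ne|\beta|$.

For instance, take $N=15$ and list the sites as $(0,3,6,9,12;\,1,4)$. The strengths $(1,3,3,3,2;\,1,2)$ and $(2,3,3,3,1;\,2,1)$ give the same data.

\medskip
\noindent{\bf Example 2.}
Let $N=2m$ with $m\ge11$ prime, and put
\[
S=\{0,1,3,4\}+\{0,m\}.
\]
Then $|S|=8<N/2$ and $|S-S|=18$, so $D(S)>|S|$.

Let $x$ have support exactly $S$, and put $x_\pm=(x\pm\tau_mx)/2$. The far fields of $x_+$ and $x_-$ are carried by the even and the odd frequencies, respectively. Since $4-S=S$, the scatterer
\[
y=x_++\tau_4x_-^*
\]
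belongs to $\F^S$ and satisfies $|\hat y|=|\hat x|$.

Reducing modulo $m$ shows that the only maps $s\mapsto\pm s+t$ preserving $S$ are $s$, $s+m$, $4-s$ and $4+m-s$. An equivalence by one of the two translations forces $|x_-(0)|=|x_-(4)|$. An equivalence by one of the two reflections forces $|x_+(0)|=|x_+(4)|$. For generic $x$ neither equality holds.

\begin{proof}[Proof of Theorem \ref{thm:composite}]
Let $N\ge15$ be composite. If $N$ is odd, use Example 1 with $m$ the least prime factor of $N$; then $h\ge\sqrt N>3$. If $N=2ab$ with $2\le a\le b$, then $b\ge3$, and Example 1 applies with $h=2a$ and $m=b$. Otherwise $N=2m$ with $m\ge11$ prime, and Example 2 applies.
\end{proof}

\noindent{\bf Example 3.}
The support itself may be undetermined. Take $N=21$, $H=3\Z_{21}$, $E=\{0,3,9\}$ and $S=H\cup(1+E)$. Then $|S|=10$ and $D(S)=11$. A generic $x\in\F^S$ equals $v*(f+\delta_1)$ with $v\in\F^E$ and $f\in\F^H$. The scatterer $v^**(f+\delta_1)$ has the same data, and generically its support is $H\cup(1-E)$. Since $-E$ is not a translate of $E$, the argument of Example 1 shows that no translation or reflection relates the two supports.

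\subsection{Sharpness for prime periods}

\begin{proof}[Proof of Theorem \ref{thm:prime}(ii)]
By Remark \ref{rem:vosper}, either $K\ge(p+1)/2$ or $S$ is an arithmetic progression. In the latter case we may assume that $S=\{0,\dots,K-1\}$, since affine changes of $\Z_p$ preserve identifiability. In both cases
\[
S-S\subset\{-m,\dots,m\},\qquad m=\min\big(K-1,\,(p-1)/2\big).
\]
Choose $s\in S$. If $S$ consists of $m+1$ consecutive residues, choose $s$ not to be an endpoint; this is possible because $K\ge3$.

Let $x$ have support $S$ and be close to $\delta_s$, and put $a=x*x^*$. The Laurent polynomial $\sum_{|\ell|\le m}a(\ell)u^\ell$ is real and close to $1$ on the circle $|u|=1$. By the Fej\'er--Riesz theorem it equals $|\sum_{j=0}^my(j)u^j|^2$ there. The normalized outer factor $y$ is close to $\delta_0$, and it is real if $x$ is real. Evaluating at $u=\zeta^k$ gives $|\hat y|=|\hat x|$, and $\|y\|_0\le m+1\le K$.

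An equivalence between $x$ and $y$ would carry $S$ into $\{0,\dots,m\}$, and would send the site $s$ of the largest entry to $0$. Then $S$ would consist of $m+1$ consecutive residues with $s$ as an endpoint, contrary to the choice of $s$. So uniqueness fails on a nonempty open subset of $\F^S$.
\end{proof}

\section{Concluding remarks}

For a prime period, one diffraction pattern determines a generic scatterer with $K\ge3$ sites if and only if $K\le(N-1)/2$ and the support is not an arithmetic progression. For every composite period $N\ge15$, subgroups produce ambiguities that the condition $D(S)>K$ does not detect. The conjecture of Bendory and Edidin is thereby decided for all $N$ except $4,6,8,9,10,12$ and $14$, which we have not examined.

The results concern generic strengths and exact data. They provide neither a stability estimate nor an efficient algorithm. Primality enters the proofs through the low-frequency expansion of Lemma \ref{lem:low} and the indicator of Lemma \ref{lem:indicator}. Our counterexamples all contain full cosets of a subgroup, and we have not determined which supports are identifiable for composite periods or on grids of higher dimension.

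\begin{thebibliography}{99}

\bibitem{BE} T. Bendory and D. Edidin, Toward a mathematical theory of the crystallographic phase retrieval problem, \emph{SIAM J. Math. Data Sci.} 2 (2020), 809--839.

\bibitem{BE2} T. Bendory and D. Edidin, Algebraic theory of phase retrieval, \emph{Notices Amer. Math. Soc.} 69 (2022), 1487--1495.

\bibitem{ES} D. Edidin and A. Suresh, The generic crystallographic phase retrieval problem, preprint, 2023.

\bibitem{ELB} V. Elser, T.-Y. Lan and T. Bendory, Benchmark problems for phase retrieval, \emph{SIAM J. Imaging Sci.} 11 (2018), 2429--2455.

\bibitem{EI} R. J. Evans and I. M. Isaacs, Generalized Vandermonde determinants and roots of unity of prime order, \emph{Proc. Amer. Math. Soc.} 58 (1976), 51--54.

\bibitem{GR} S. Ghosh and P. Rigollet, Sparse multi-reference alignment: phase retrieval, uniform uncertainty principles and the beltway problem, \emph{Found. Comput. Math.} 23 (2023), 1851--1898.

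\bibitem{HE} M. Hochster and J. A. Eagon, Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci, \emph{Amer. J. Math.} 93 (1971), 1020--1058.

\bibitem{JOH} K. Jaganathan, S. Oymak and B. Hassibi, Sparse phase retrieval: uniqueness guarantees and recovery algorithms, \emph{IEEE Trans. Signal Process.} 65 (2017), 2402--2410.

\bibitem{KK} M. Kech and F. Krahmer, Optimal injectivity conditions for bilinear inverse problems with applications to identifiability of deconvolution problems, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 20--37.

\bibitem{LLSS} J. Li, H. Liu, Z. Shang and H. Sun, Two single-shot methods for locating multiple electromagnetic scatterers, \emph{SIAM J. Appl. Math.} 73 (2013), 1721--1746; arXiv:1301.4560.

\bibitem{LLB} Y. Li, K. Lee and Y. Bresler, Identifiability in blind deconvolution with subspace or sparsity constraints, \emph{IEEE Trans. Inform. Theory} 62 (2016), 4266--4275.

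\bibitem{Pat} A. L. Patterson, Ambiguities in the X-ray analysis of crystal structures, \emph{Phys. Rev.} 65 (1944), 195--201.

\bibitem{RaS} A. J. Radcliffe and A. D. Scott, Reconstructing subsets of $\Z_n$, \emph{J. Combin. Theory Ser. A} 83 (1998), 169--187.

\bibitem{RCLV} J. Ranieri, A. Chebira, Y. M. Lu and M. Vetterli, Phase retrieval for sparse signals: uniqueness conditions, arXiv:1308.3058.

\bibitem{RS} J. Rosenblatt and P. D. Seymour, The structure of homometric sets, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 343--350.

\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, \emph{Math. Res. Lett.} 12 (2005), 121--127.

\bibitem{Vos} A. G. Vosper, The critical pairs of subsets of a group of prime order, \emph{J. London Math. Soc.} 31 (1956), 200--205.

\end{thebibliography}
\end{document}
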